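# On the exact closure of the equations for fermionic occupation numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive an exact closed equation for the natural occupation numbers of $N$ interacting fermions in $M$ orbitals under arbitrary one-body driving. It is of second order in time, involves only the history of the one-body reduced density matrix and the initial state, and needs no pinning, symmetry or auxiliary phases. It holds as long as the state is regular, a condition met by almost every state when $3\le N\le M-3$ and $M\ge7$. The derivation gives an existence and uniqueness theorem for nonlocal potentials beyond linear response. We extend the uniqueness part to analytic perturbations of ground states in the continuum. We also show that uniqueness can fail at pinned states, and that every memoryless scheme with fewer than $2\binom MN-2$ variables makes errors of order one.

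## I. Introduction

Time-dependent density functional theory rests on two statements: the density determines the potential [1], and a potential with a prescribed density exists [2]. A theory in which the occupation numbers evolve needs the same statements for the one-body reduced density matrix

$$\gamma_{jk}=\langle\Psi|a_k^\dagger a_j|\Psi\rangle,\qquad \gamma=\sum_k n_k|\varphi_k\rangle\langle\varphi_k| .\tag{1}$$

Its conjugate variable is a nonlocal potential. We therefore take $\hat H(t)=\hat h(t)+\hat W$, where $\hat W$ is a fixed two-body interaction, $\hat h=\sum h_{jk}a_j^\dagger a_k$, and the *driving* $h(t)$ is any Hermitian matrix. The first equation of the BBGKY hierarchy is

$$i\dot\gamma=[h,\gamma]+u,\qquad u_{jk}=\langle[a_k^\dagger a_j,\hat W]\rangle .\tag{2}$$

It yields equations for the natural orbitals $\varphi_k$ and the occupation numbers $n_k$ [3], but these are not closed. Adiabatic closures by ground-state functionals freeze the $n_k$ [4,5]. The missing information includes phases conjugate to the $n_k$ [5–7], and an exact functional with memory has been constructed for a two-electron model [5].

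Benavides-Riveros and Marques [8] obtained closed equations for more than two electrons. They expand $\Psi$ in a set of determinants, selected by pinning or symmetry, whose weights are linear functions of the occupation numbers, and they attach a dynamical phase to each determinant. This limits the expansion to at most $M$ of the $\binom MN$ determinants. The equations are approximate whenever the dynamics leaves that set.

To our knowledge, the existence of an exact closure for general $N$ has remained open. Giesbertz [9] characterized the uniqueness of nonlocal potentials in linear response, leaving existence aside. For local potentials there are nonlinear existence and uniqueness theorems on lattices [10] and, recently, in the continuum [11]. Cancès *et al.* [12] studied general constraints in finite dimension and noted that $\gamma$ fits their framework. They solve the inverse problem for Hermitian potentials when the constrained observables commute, and when the matrix of their expected commutators is invertible. The full $\gamma$ is in neither case, since one-body operators do not commute and that matrix is always singular for them.

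In this paper we close the equations exactly. Section II introduces the regular states and shows that they are generic. Section III contains the main result, Theorem 1, and recovers the equations of Ref. [8] as a projection. Section IV treats the continuum and proves that the memory cannot be replaced by a few extra variables. Conclusions and four appendices follow.

## II. Regular states

Consider a normalized state in $\wedge^N\mathbb C^M$ with $n_1>\dots>n_M$, and let $\hat n_k$ be the number operator of $\varphi_k$. Define the real symmetric matrix

$$K_{kl}=\langle[\hat n_k,[\hat W,\hat n_l]]\rangle .\tag{3}$$

If the state is an eigenvector of $a\cdot\hat n=\sum_k a_k\hat n_k$, then $Ka=0$.

Some such relations are kinematic. Let $\mathcal S$ be the space of $a\in\mathbb R^M$ for which $a\cdot\hat n$ acts as one and the same number on all states with distinct occupation numbers. It contains the constant vectors. In the Borland–Dennis setting $(N,M)=(3,6)$ it also contains the vectors defining $\hat n_k+\hat n_{7-k}$ [13]. Put $\mathcal T=\mathcal S^\perp$. Then $K$ maps $\mathcal T$ into itself.

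We call a state **regular** if its occupation numbers are distinct and $K$ is invertible on $\mathcal T$.

For ground states this is easy to check. Let $\Psi_0$ be a nondegenerate ground state of $\hat H_0=\hat h_0+\hat W$, and let $\hat A=a\cdot\hat n$. Since $A$ commutes with $\gamma$, we have $\langle[\hat A,[\hat h_0,\hat A]]\rangle=0$. Hence

$$a\cdot Ka=2\langle\hat A\Psi_0|\hat H_0-E_0|\hat A\Psi_0\rangle\ge2E_{\rm gap}\big(\langle\hat A^2\rangle-\langle\hat A\rangle^2\big).\tag{4}$$

The same positivity is used for lattice densities in Refs. [10,12]. Thus a nondegenerate ground state with distinct occupations is regular unless it obeys an additional selection rule $a\cdot\hat n\,\Psi_0\propto\Psi_0$ with $a\notin\mathcal S$. Pinning to a generalized Pauli inequality produces rules of this kind.

Regularity is the typical situation, as we prove in Appendix A.

**Proposition 1.** *Let $3\le N\le M-3$ and $M\ge7$. Then $\mathcal S$ consists of the constant vectors, and:*

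*(a) For every $\hat W$ that does not act as a one-body operator, the regular states form an open dense set of full measure.*

*(b) For almost every pair $(h_0,\hat W)$, the ground state is nondegenerate and regular, and the only one-body operators having it as an eigenvector are scalars.*

## III. A closed equation for the fermionic occupation numbers

Let $V(t)$ be the unitary matrix whose columns are the natural orbitals, with phases fixed by $\langle\varphi_k|\dot\varphi_k\rangle=0$. Let $\hat V$ be its action on $N$ particles, and write

$$\Psi=\hat Vb,\quad \hat W_V=\hat V^\dagger\hat W\hat V,\quad \eta_{jk}=i\langle\varphi_j|\dot\varphi_k\rangle,\quad h_{jk}=\langle\varphi_j|h|\varphi_k\rangle,\quad \varepsilon_k=h_{kk}.$$

The vector $b$ collects the configuration-interaction coefficients, and $a_k$ and $\hat n_k$ now act on it as fixed operators. Define the Hermitian matrix

$$Y_{jk}(b,t)=\frac{\langle[a_k^\dagger a_j,\hat W_V]\rangle_b}{\langle\hat n_j\rangle_b-\langle\hat n_k\rangle_b}\quad(j\ne k),\qquad Y_{kk}=0 .\tag{5}$$

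The Schrödinger equation reads $i\dot b=(\hat W_V+\hat h-\hat\eta)b$. Requiring that the density matrix $\gamma_b$ of $b$ stay diagonal, and using Eq. (2), gives

$$\eta_{jk}=h_{jk}-Y_{jk}\qquad(j\ne k),\tag{6}$$

$$i\dot b=(\hat W_V+\hat Y+\varepsilon\cdot\hat n)\,b,\tag{7}$$

$$\dot n_k=\langle i[\hat W_V,\hat n_k]\rangle_b .\tag{8}$$

These are the known equations in the natural-orbital gauge [3,14].

They contain the scheme of Ref. [8]. Take a set of determinants $\alpha$, any two of which differ in at least two orbitals, and put $b_\alpha=\sqrt{f_\alpha}\,e^{-i\xi_\alpha}$. The operator $\hat Y$ has no matrix elements within this set. Projecting Eq. (7) onto the set therefore gives the equations of Ref. [8] for $f_\alpha$ and $\xi_\alpha$. What is discarded there is the component of $(\hat W_V+\hat Y)b$ outside the set.

We keep that component and eliminate the phases instead. The driving enters Eq. (7) explicitly only through $\varepsilon$. With $\theta=\int_0^t\varepsilon\,ds$ and $b=e^{-i\theta\cdot\hat n}c$, Eqs. (7) and (8) become

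$$i\dot c=e^{i\theta\cdot\hat n}\big[\hat W_V+\hat Y(e^{-i\theta\cdot\hat n}c,t)\big]e^{-i\theta\cdot\hat n}c,\tag{9}$$

$$\dot n=-\nabla_\theta E,\qquad E(\theta,c,t)=\langle c|e^{i\theta\cdot\hat n}\hat W_Ve^{-i\theta\cdot\hat n}|c\rangle .\tag{10}$$

Apart from $c$ and $\theta$, this pair contains only $V$ and $\dot n$, and both are determined by $\gamma(t)$. The Hessian of $E$ in $\theta$ is $K$. At a regular state, Eq. (10) can therefore be solved for the phases.

Call a curve $\gamma(t)$, $0\le t\le t_1$, *admissible* for $\Psi_0$ if:

- it is a $C^1$ curve of Hermitian matrices with distinct eigenvalues;
- the eigenvalues are $C^2$, with $\dot n(t)\in\mathcal T$;
- $\gamma(0)$ and $\dot n(0)$ are given by Eqs. (1) and (8) evaluated at $\Psi_0$.

Every continuous driving produces an admissible curve as long as the occupations remain distinct. Indeed, $\Psi$ and $V$ are then $C^1$, so the right-hand side of Eq. (8) is $C^1$. The converse is the first part of our main result.

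**Theorem 1.** *Let $\Psi_0$ be regular and let $\gamma(t)$ be admissible.*

*(i) Existence. There is a continuous driving that generates $\gamma(t)$ from $\Psi_0$ through regular states. It is defined either on all of $[0,t_1]$, or on an interval $[0,\tau)$, $\tau>0$, on which $\|(K|_{\mathcal T})^{-1}\|$ is unbounded.*

*(ii) Uniqueness. On this interval, any other continuous driving that generates $\gamma(t)$ gives the same state up to a phase. It differs from the first by $\sum_ka_k(t)|\varphi_k\rangle\langle\varphi_k|$ with $a(t)\in\mathcal S$. Thus Eqs. (9) and (10) define a causal functional $b[\gamma]$, which depends on $\Psi_0$ and $\hat W$ but not on $h$.*

*(iii) Closure. On this interval, $\gamma(t)$ is the exact density matrix for a given continuous driving $h(t)$ if and only if*

$$i\langle\varphi_j|\dot\varphi_k\rangle=h_{jk}-Y_{jk}[\gamma]\qquad(j\ne k),\tag{11}$$

$$\boxed{\;\ddot n_k=-\sum_lK_{kl}[\gamma]\,\langle\varphi_l|h|\varphi_l\rangle+R_k[\gamma]\;}\tag{12}$$

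*Here $Y$, $K$ and*

$$R_k=-\big\langle[\hat W_V+\hat Y,[\hat W_V,\hat n_k]]+[[\hat\eta,\hat W_V],\hat n_k]\big\rangle\tag{13}$$

*are evaluated in the state $b[\gamma]$.*

*Proof.* First note that $d\hat W_V/dt=i[\hat\eta,\hat W_V]$. Differentiating Eq. (8) with the help of Eq. (7) gives $\ddot n=-K\varepsilon+R$ along every Schrödinger trajectory with distinct occupations.

(i) Let $P$ be the orthogonal projector onto $\mathcal T$ and let $c_0=\hat V(0)^\dagger\Psi_0$. The function $P(\nabla_\theta E+\dot n)$ of $(\theta,c,t)$, with $\theta\in\mathcal T$, is $C^1$. It vanishes at $(0,c_0,0)$, where its $\theta$-derivative is the invertible matrix $K|_{\mathcal T}$. By the implicit function theorem, its zeros near this point form the graph of a $C^1$ function $\theta=\Theta(c,t)$.

Insert $\Theta$ into Eq. (9). The result is an ordinary differential equation for $c$ with a $C^1$ right-hand side, so it has a unique local solution with $c(0)=c_0$. Set $\theta(t)=\Theta(c(t),t)$, $b=e^{-i\theta\cdot\hat n}c$ and $\varepsilon=\dot\theta$, and define the off-diagonal elements of $h$ by Eq. (6). Then $h$ is continuous and Hermitian, $b$ obeys Eq. (7), and $\hat Vb$ solves the Schrödinger equation with driving $h$.

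We must show that $\gamma_b=\operatorname{diag}n(t)$. Write $\gamma_b=m+O$, with $m$ diagonal and $O$ off-diagonal. Equation (7) gives

$$i\dot\gamma_b=[Y+\operatorname{diag}\varepsilon,\gamma_b]+u,\qquad u_{jk}=\langle[a_k^\dagger a_j,\hat W_V]\rangle_b .$$

By Eq. (5), $[Y,m]$ cancels the off-diagonal part of $u$. Hence $i\dot O$ is the off-diagonal part of $[Y+\operatorname{diag}\varepsilon,O]$. This equation is linear and $O(0)=0$, so $O\equiv0$.

For short times the entries of $m$ remain distinct and ordered. Then $E$ is constant along $\mathcal S$, so $\nabla_\theta E\in\mathcal T$. The diagonal part of the equation for $\gamma_b$ now gives $\dot m=-\nabla_\theta E=-P\nabla_\theta E=\dot n$. Therefore $m=n$.

Finally, $\varepsilon=(K|_{\mathcal T})^{-1}(R-\ddot n)$. If the inverse is bounded on $[0,\tau)$, then so is $h$. The state then has a limit at $\tau$, which is regular and satisfies Eq. (8). The same formula extends $h$ continuously to $\tau$, and the construction can be restarted there.

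(ii) Let $h'$ generate the same curve. The $\mathcal S$-component of its diagonal $\varepsilon'$ acts on the state as a number. Removing it changes only the global phase, so we may assume $\varepsilon'\in\mathcal T$.

The corresponding continuous pair $(\theta',c')$ starts at $(0,c_0)$ and solves Eqs. (9) and (10). For short times it must satisfy $\theta'=\Theta(c',t)$. Uniqueness for the differential equation gives $c'=c$, hence $\theta'=\theta$ and $\varepsilon'=\varepsilon$. Equation (6) fixes the other elements of $h'$. The set of times up to which the two solutions agree is closed. It is also open, because the argument can be repeated at any regular state.

(iii) If $h$ generates $\gamma$, then by (ii) the exact state is $\hat Vb[\gamma]$ up to a phase, and Eqs. (11) and (12) hold. Conversely, suppose that they hold for $h$. They also hold, with the same $Y$, $K$ and $R$, for the driving constructed in (i). The two drivings thus have equal off-diagonal elements, and their diagonals differ by a vector in $\ker K=\mathcal S$. They generate the same state up to a phase. ∎

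Three comments follow.

First, the equation for the occupation numbers is of Newtonian type. The diagonal of the driving, which drops out of Eq. (8), acts as a force in Eq. (12), and $K$ plays the role of an inverse mass. The functionals depend on the present velocity $\dot n$ through Eq. (10). Adiabatic ground-state functionals lack this dependence.

Second, the proof uses only the commutation relations of the operators $a_j^\dagger a_k$. It therefore applies to spin-summed operators in a spin sector. It also applies to block-diagonal drivings in a symmetry sector, such as the translation-invariant sectors of Ref. [8]. In that case $\gamma$ is replaced by its diagonal blocks, $\mathcal S$ is defined within the sector, and only occupations in the same block have to be distinct.

Third, the regularity assumption cannot be dropped, even for ground states. Appendix B proves the following.

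**Proposition 2.** *In the Hubbard dimer there are two drivings, analytic near $t=0$, with the following properties. They coincide at $t=0$, where the system is in a nondegenerate, pinned ground state. They generate the same $\gamma(t)$, but different interaction energies $\langle\hat W\rangle$ for small $t>0$.*

At such a state the phases of Ref. [8] carry information that the history of $\gamma$ does not contain.

## IV. Generalization and limits

For ground states, uniqueness extends to degenerate occupation numbers and to infinite dimension, at the price of analyticity in time.

Let the one-particle space be any Hilbert space. Let $\hat H_0$ be a self-adjoint $N$-fermion Hamiltonian with a nondegenerate ground state $\Psi_0$; Coulomb interactions and point nuclei are allowed. Let $\mathcal V$ be a norm-closed real vector space of bounded Hermitian one-particle operators that contains the identity.

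**Theorem 2.** *The following statements are equivalent.*

*(a) The only $A\in\mathcal V$ for which $\Psi_0$ is an eigenvector of $\hat A$ are multiples of the identity.*

*(b) Whenever $v,v':[0,t_1]\to\mathcal V$ are norm-continuous, $v'-v$ is real-analytic on $[0,t_1]$, and $\hat H_0+\hat v$ and $\hat H_0+\hat v'$ generate the same $\gamma(t)$ from $\Psi_0$ on some initial interval, $v'-v$ is a multiple of the identity at all times.*

Condition (a) is the one found in linear response by Giesbertz [9], who extended an argument of van Leeuwen [15]. Theorem 2 shows that it also governs perturbations of any strength. The proof, in Appendix C, needs no smoothness of the wave function.

Condition (a) has to be checked for the class $\mathcal V$ at hand. For example, a singlet is annihilated by the spin operators, so these must be excluded from $\mathcal V$. In a finite basis with $3\le N\le M-3$ and $M\ge7$, Proposition 1(b) gives (a) for all one-body operators and almost every Hamiltonian.

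We now return to a finite basis and put $D=\binom MN$. The memory in Eq. (12) is carried by the vector $c$, which has $D$ components. One may hope to replace it by a few variables, as the phases of Ref. [8] are meant to do.

By a *memoryless scheme with $p$ variables* we mean a smooth $p$-dimensional manifold $Z$, an initial point in $Z$, a continuous semiflow on $Z$ for each constant $h$, and any rule that assigns occupation numbers to points of $Z$. Piecewise constant drivings are treated by composing the semiflows. This includes every globally well-posed system $\dot z=F(z,h(t))$.

**Theorem 3.** *Let $2\le N\le M-2$, let $\Psi_0$ be any state, and suppose that $\hat W$ does not act as a one-body operator. For every memoryless scheme with $p<2D-2$ there is a piecewise constant driving for which the predicted value of $n_N$ is wrong by at least $1/4$.*

The threshold is sharp, because the Schrödinger equation on projective space is an exact scheme with $p=2D-2$. The proof is in Appendix D. It combines controllability, for which see Ref. [16], with the Borsuk–Ulam argument used for nonlinear widths [17]. The same dimension occurs in Montina's bound for Markovian hidden-variable theories [18].

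A scheme built from orbitals, occupations and at most $M$ phases has $p\le M^2+2M$. This is below $2D-2$ whenever $3\le N\le M-3$ and $M\ge7$. For some driving, any such scheme must then either break down or err by at least $1/4$.

## V. Conclusions

We have shown that the natural orbitals and occupation numbers obey the exact closed equations (11) and (12), for any particle number and any finite basis, as long as the state is regular. The restriction of Ref. [8] to small sets of determinants is removed, and the phases become functionals of $\gamma$. We have also characterized the density matrices that continuous drivings can generate for short times from a regular state.

The result does not reduce the cost of an exact calculation, since evaluating the functionals requires solving Eq. (9). By Theorem 3, no smaller memoryless system is accurate for all drivings, so practical approximations must restrict the drivings or the time scale. Existence in the continuum and continuation through non-regular states remain open.

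## Appendix A: Genericity of regular states

We identify determinants with their occupation vectors. We shall use the standard decomposition of $\mathrm{End}(\wedge^2\mathbb C^M)$, $M\ge4$, into three inequivalent irreducible representations of $U(M)$. The trivial and adjoint ones give one-body operators on $\wedge^N\mathbb C^M$. The third has highest weight $(1,1,0,\dots,0,-1,-1)$. Consequently:

(∗) If $\hat W$ is not one-body, its rotations $\hat W_V$ and the one-body operators together span all two-body operators.

**A family of double excitations.** Fix a determinant $\alpha_0$, and let $\Xi$ be a combination of its double excitations. The density matrix $\gamma_\Xi$ consists of an occupied and a virtual block. Call $\Xi$ *good* if:

1. each block has distinct eigenvalues;
2. in the eigenbasis of the blocks, the vectors $\beta-\alpha_0$ with $\Xi_\beta\ne0$ span the hyperplane $\sum_ka_k=0$.

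Good vectors exist for all $(N,M)$ in Proposition 1. For $(3,7)$, take $\alpha_0=123$ and combine $145$, $167$, $246$, $257$, $347$ and $356$. These seven triples are the lines of the Fano plane. Any two share exactly one orbital, so $\gamma_\Xi$ is diagonal. Their Gram matrix has diagonal entries $3$ and off-diagonal entries $1$, so they are linearly independent. Generic coefficients therefore give a good vector.

To add a virtual orbital $m$, replace $\Xi$ by $\Xi+\kappa a_m^\dagger r$. Here $r\neq0$ has two holes and one old virtual particle, and is orthogonal to $a_v\Xi$ for every old virtual orbital $v$. Such an $r$ exists because $\binom N2(M-N)>M-N$.

Then $m$ is a natural orbital with eigenvalue $\kappa^2\|r\|^2$. For small $\kappa\neq0$ this lies below the other virtual eigenvalues, which are positive by property 2. The other eigenvectors vary continuously with $\kappa$, so nonzero coefficients stay nonzero, and some new determinant contains $m$. The new vector is thus good. Particle–hole exchange also preserves goodness, and these two operations reach all the required $(N,M)$.

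**Proof of (a).** For a small good $\Xi$, the state $\Phi\propto|\alpha_0\rangle+\Xi$ has a diagonal density matrix with distinct entries. Property 2 shows that $\mathcal S$ consists of the constant vectors.

Consider the states $\hat Ve^{-i\theta\cdot\hat n}\Phi$. Their interaction energy is a finite sum $E(\theta)=\sum_\delta w_\delta e^{i\theta\cdot\delta}$. If $\delta=\beta-\alpha_0$ with $\Xi_\beta\ne0$, only the pair $(\beta,\alpha_0)$ contributes to $w_\delta$. Hence $w_\delta$ is a nonzero multiple of $\langle\beta|\hat W_V|\alpha_0\rangle$. By (∗), this real-analytic function of $V$ does not vanish identically. We can thus choose $V$ so that $\Delta=\{\delta:w_\delta\ne0\}$ spans $\mathcal T$.

The Hessian of $E$ is $K=-\sum_\delta w_\delta e^{i\theta\cdot\delta}\delta\delta^{T}$. The Cauchy–Binet formula gives

$$\det K|_{\mathcal T}=(-1)^{M-1}\sum_B(\det B)^2\prod_{\delta\in B}w_\delta e^{i\theta\cdot\delta},$$

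where $B$ runs over the bases of $\mathcal T$ contained in $\Delta$. Choose a linear function $\ell$ that takes distinct values on $\Delta$. Exactly one basis maximizes $\sum_{\delta\in B}\ell(\delta)$, namely the one selected by the greedy algorithm. Its term cannot cancel against any other. So the determinant is nonzero for some $\theta$, and a regular state exists.

Now define $L_{rs}=\langle[\widehat{\gamma^r},[\hat W,\widehat{\gamma^s}]]\rangle$ for $1\le r,s\le M-1$. If two occupations coincide, a nontrivial combination of $\gamma,\dots,\gamma^{M-1}$ is scalar, and $L$ is singular. Otherwise these powers form a basis of the diagonal matrices modulo scalars, and $L$ is congruent to $K|_{\mathcal T}$. Regularity is thus equivalent to $\det L\ne0$. Since $\det L$ is real-analytic on the sphere of states and not identically zero, (a) follows.

**Proof of (b).** Call $\Xi$ *rigid* if the only block-diagonal Hermitian $A$ with $\hat A\Xi=(\mathrm{tr}_{\rm occ}A)\,\Xi$ are scalars. A good vector is rigid: such an $A$ commutes with $\gamma_\Xi$, so it is diagonal by property 1 and scalar by property 2. Rigidity is a maximal-rank condition, so almost every $\Xi$ is rigid.

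Fix $e\in\mathbb R^M$ such that the numbers $e\cdot\alpha$ are distinct for all determinants $\alpha$. Consider $\hat G+s\,e\cdot\hat n$ in a fixed orbital basis, where $\hat G$ is a Hermitian operator with one- and two-body terms. For small $\lambda=1/s$ its eigenvectors are

$$|\alpha\rangle+\lambda(\sigma_\alpha+\Xi_\alpha)+O(\lambda^2),$$

where $\sigma_\alpha$ consists of single excitations and $\Xi_\alpha$ of double excitations, with coefficients $\langle\beta|\hat G|\alpha\rangle/(e\cdot\alpha-e\cdot\beta)$. The linear map $\hat G\mapsto\Xi_\alpha$ is onto. For almost every $\hat G$, all the $\Xi_\alpha$ are therefore rigid. Fix such a $\hat G$.

Suppose that, along a sequence $\lambda\to0$, one of these vectors were an eigenvector of $\hat A_\lambda$, with $A_\lambda$ Hermitian, traceless and of norm one. The component along $|\alpha\rangle$ shows that the eigenvalue is $\mathrm{tr}_{\rm occ}A_\lambda+O(\lambda)$. The singly excited components show that the off-diagonal blocks of $A_\lambda$ are $O(\lambda)$. The doubly excited components, divided by $\lambda$, then show that any limit point $A$ obeys $\hat A\Xi_\alpha=(\mathrm{tr}_{\rm occ}A)\Xi_\alpha$. This contradicts rigidity.

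For large $s$, the spectrum is thus simple, and in each eigenvector the covariance form of the traceless one-body operators is positive definite. Eigenvalues and eigenvectors can be chosen real-analytic in $s\in\mathbb R$ [19]. Both properties therefore hold outside a discrete set of $s$. By Fubini's theorem they hold for almost every Hamiltonian.

At such a Hamiltonian, the static response of the ground state to a nonzero traceless $A$ is

$$-2\sum_{j>0}\frac{|\langle\Psi_j|\hat A|\Psi_0\rangle|^2}{E_j-E_0}<0 .$$

Hence $h_0\mapsto\gamma$ is a local diffeomorphism from traceless matrices to matrices of trace $N$. Degenerate occupations then occur only on a null set, and Eq. (4) gives regularity. ∎

## Appendix B: Non-uniqueness at a pinned state

Take two electrons on sites $A$ and $B$, with $\hat W=U(\hat n_{A\uparrow}\hat n_{A\downarrow}+\hat n_{B\uparrow}\hat n_{B\downarrow})$ and $U>0$. We use spin-summed operators in the singlet sector and start with both electrons on $A$. Prescribe

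$$\varphi_1=\cos\chi\,|A\rangle+\sin\chi\,|B\rangle,\qquad\varphi_2=-\sin\chi\,|A\rangle+\cos\chi\,|B\rangle,\qquad\chi=t^2,$$

and $\varepsilon=\pm(t/2,-t/2)$. Solve Eq. (7) near $t=0$ and define $h_\pm$ by Eq. (6). Both drivings are analytic. Both vanish at $t=0$, since $\eta(0)=0$ and the initial state is an eigenvector of $\hat W$.

As in the proof of Theorem 1, $\gamma_b$ stays diagonal. Its entries are distinct, so the singlet has the Löwdin–Shull form $b_1|\varphi_1{\uparrow}\,\varphi_1{\downarrow}\rangle+b_2|\varphi_2{\uparrow}\,\varphi_2{\downarrow}\rangle$ [20]. Put $w=U(\cos^4\chi+\sin^4\chi)$ and $g=2U\cos^2\chi\sin^2\chi$. After removing the common phase $\int w\,dt$, Eq. (7) becomes

$$i\dot b_1=\pm t\,b_1+gb_2,\qquad i\dot b_2=gb_1\mp t\,b_2 .$$

The map $(b_1,b_2)\mapsto(\bar b_1,-\bar b_2)$ exchanges the two signs and preserves the initial condition. The two drivings therefore give the same $\gamma(t)$.

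However, $z=\bar b_1b_2$ obeys $\dot z=\pm2itz+ig(|b_2|^2-|b_1|^2)$, with $g=2Ut^4+\dots$. This gives $\operatorname{Im}z=-\frac25Ut^5+\dots$ and $\operatorname{Re}z=\pm\frac4{35}Ut^7+\dots$. Hence

$$\langle\hat W\rangle=w+2g\operatorname{Re}z=w\pm\tfrac{16}{35}U^2t^{11}+\dots$$

Finally, let $Q=|B\rangle\langle B|$ and replace $h_\pm$ by $e^{-i\omega tQ}h_\pm e^{i\omega tQ}+\omega Q$. Since $\hat Q$ commutes with $\hat W$, this multiplies both states by $e^{-i\omega t\hat Q}$ and preserves both conclusions. The initial Hamiltonian is now $\hat W+\omega\hat Q$, with levels $U$, $\omega$ and $U+2\omega$. For $\omega>U$, the initial determinant is its nondegenerate ground state. ∎

The mechanism resembles the sign ambiguity at singular times in lattice density functional theory [10,21].

## Appendix C: Proof of Theorem 2

If (a) fails for some $A$, then $v=0$ and $v'=A$ violate (b).

Assume (a), set $E_0=0$, and put $\delta=v'-v$. Subtracting a multiple of the identity from $v'$ changes only a phase, so we may assume $\langle\Psi_0|\hat\delta(t)|\Psi_0\rangle=0$. Suppose that $\delta\not\equiv0$. Then

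$$\delta(s)=s^kA+s^{k+1}B+O(s^{k+2}),\qquad 0\ne A\in\mathcal V .$$

The operator $A$ is not scalar. By (a), the vector $\psi=\hat A\Psi_0$ is nonzero, and it is orthogonal to $\Psi_0$.

Let $U=U(t,s)$ be the propagator of $\hat H_0+\hat v$, and let $\Psi'$ be the state driven by $v'$. The vector $U(t,s)\Psi'(s)$ interpolates between the two states at time $t$, and its $s$-derivative is $-iU\hat\delta(s)\Psi'(s)$. Equality of the density matrices therefore gives

$$\int_0^t\langle\Psi'(s)|\,i[\hat\delta(s),U^\dagger\hat XU]\,|\Psi'(s)\rangle\,ds=0\tag{C1}$$

for small $t$ and every bounded Hermitian one-particle operator $X$. Dividing by $t^{k+1}$ and letting $t\to0$ yields

$$\langle\Psi_0|[\hat A,\hat X]|\Psi_0\rangle=0\quad\text{for all such }X.\tag{C2}$$

Now take $X=A$ in Eq. (C1). All estimates below are uniform for $0\le s\le t$. By Eq. (C2), the term containing $B$ contributes $o(t^{k+2})$ to the integral, and so does the remainder.

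In the leading term, $C=i[\hat A,U^\dagger\hat AU]$ is uniformly bounded and tends strongly to zero. Since $\Psi'(s)=\Psi_0+O(s)$,

$$\langle\Psi'(s)|C|\Psi'(s)\rangle=\langle\Psi_0|C|\Psi_0\rangle+o(t)=-2\operatorname{Im}\langle U\psi|\hat AU\Psi_0\rangle+o(t).$$

For a fixed vector $\zeta$, Duhamel's formula gives $U\zeta=e^{-i\hat H_0(t-s)}\zeta-i(t-s)\hat v(0)\zeta+o(t)$. Apply this to $\psi$ and to $\Psi_0$, and let $\mu$ be the spectral measure of $\hat H_0$ in $\psi$. Then

$$\operatorname{Im}\langle U\psi|\hat AU\Psi_0\rangle=\int\sin\big(\omega(t-s)\big)\,d\mu(\omega)+\frac{t-s}2\langle\Psi_0|[\hat A,[\hat v(0),\hat A]]|\Psi_0\rangle+o(t).$$

The double commutator vanishes by Eq. (C2). Equation (C1) thus becomes

$$\int I(\omega,t)\,d\mu(\omega)=o(t^{k+2}),\qquad I(\omega,t)=\int_0^ts^k\sin\big(\omega(t-s)\big)\,ds .$$

For $\omega>0$ we have $I\ge0$. Indeed, $I=(1-\cos\omega t)/\omega$ if $k=0$, and otherwise

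$$I=\frac k\omega\int_0^ts^{k-1}\big[1-\cos\omega(t-s)\big]\,ds .$$

Moreover, $I/t^{k+2}\to\omega/[(k+1)(k+2)]$ as $t\to0$. Fatou's lemma gives $\int\omega\,d\mu=0$. So $\psi$ is a nonzero ground state orthogonal to $\Psi_0$, which contradicts nondegeneracy. ∎

## Appendix D: Proof of Theorem 3

**Controllability.** Let $\mathfrak L$ be the complexification of the Lie algebra generated by the operators $i(\hat W+\hat h)$. It contains $\hat W$ and all one-body operators, so it is invariant under orbital rotations. By (∗) it contains all two-body operators.

Let $J$ be a set of orbitals, and let $i,j,l\notin J$ be distinct. Then

$$\Big[a_i^\dagger a_j\prod_{k\in J}\hat n_k,\ \hat n_j\hat n_l\Big]=a_i^\dagger a_j\,\hat n_l\prod_{k\in J}\hat n_k .$$

By induction, $\mathfrak L$ contains all the operators $a_i^\dagger a_j\prod_{k\in J}\hat n_k$ with $|J|=N-1$. Up to sign, these are the matrix units between determinants that differ in one orbital. Together with the identity, they generate all $D\times D$ matrices.

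Two standard results now apply. First, on a compact connected group this rank condition implies that every element is reachable, so every unitary in $U(D)$ is the propagator of a piecewise constant driving [22]. Second, there are constant drivings $h_1,\dots,h_{D^2}$ and positive durations at which the map from durations to the total propagator is a local diffeomorphism [23].

Append a fixed driving that undoes the propagator at those durations. Every unitary near the identity is then realized by one fixed sequence of Hamiltonians, with durations that depend continuously on the unitary.

**Two states that the scheme cannot distinguish.** For $\chi$ in the closed unit ball of $\Psi_0^\perp\cong\mathbb R^{2D-2}$, put

$$G(\chi)=\frac\pi4\big(|\chi\rangle\langle\Psi_0|-|\Psi_0\rangle\langle\chi|\big).$$

Writing $e^{G}=(e^{G/q})^q$ with $q$ large and fixed, we realize $e^{G(\chi)}$ by a driving whose durations are continuous in $\chi$. The final point $z(\chi)\in Z$ of the scheme is then continuous on the ball. Its restriction to the boundary sphere $S^{2D-3}$ is therefore null-homotopic.

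The Conner–Floyd extension of the Borsuk–Ulam theorem states that a null-homotopic map from $S^r$ to a smooth manifold of dimension at most $r$ takes equal values at some pair of antipodal points [24]. Since $p\le2D-3$, there is a unit vector $\chi$ with $z(\chi)=z(-\chi)$. The corresponding exact states $(\Psi_0\pm\chi)/\sqrt2$ are orthogonal.

Choose determinants $\beta$ and $\beta'$ that differ in exactly two orbitals, and a third determinant $\alpha$. By controllability, a single further driving maps the two exact states to $|\alpha\rangle$ and to $(|\beta\rangle+|\beta'\rangle)/\sqrt2$. These have $n_N=1$ and $n_N=1/2$, respectively. The scheme predicts the same value in both cases, so one of its predictions is wrong by at least $1/4$. ∎
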